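\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\q}{\mathrm{q}}
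\newcommand{\n}{\mathrm{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\def\<{\langle}
\def\>{\rangle}

\title[Velocity of photons in a crystal]{Velocity of photons in a crystal: the macroscopic Maxwell equations from non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a crystal of anharmonic non-relativistic atoms coupled, in the dipole approximation, to the quantized electromagnetic field. The density and the charge are fixed and the size $L$ of the crystal tends to infinity. We show that, in every state whose excitation energy per atom tends to zero, the field obeys the Maxwell equations of a dielectric over distances and times of order $L$. In particular, the maximal velocity of light in the crystal is $\mathrm{c}/\n$, with an index of refraction $\n>1$. The charge is arbitrary if the atomic potential is uniformly convex, and small otherwise. No ergodicity assumption is made.
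\end{abstract}

\maketitle

\section{Introduction}

Light travels more slowly in glass than in empty space. Optics accounts for this by supplementing the Maxwell equations with the constitutive law $D=\varepsilon E$. In the microscopic theory there is no such law. There are only atoms, and photons moving between them at the speed $\mathrm{c}$, and one would like to deduce the law, and the reduced speed, from the Schr\"odinger equation. For a single localized atom, Bony, Faupin and Sigal \cite{BFS} proved that the interaction does not allow photons to exceed the speed $\mathrm{c}$. Here we determine the speed of propagation in a macroscopic piece of matter. We use units in which $\mathrm{c}$, $\hbar$, the electron mass and the lattice spacing are $1$. (The mass can be absorbed in the electron coordinates below.)

Let $\Omega\subset\R^3$ be a bounded open set whose boundary has measure zero. For $L\geq1$ we place an atom at each point of $\Lambda:=\Z^3\cap L\Omega$. The atom at $\xi$ has one electron, with displacement $x_\xi\in\R^3$ and momentum $p_\xi=-\ii\nabla_{x_\xi}$, moving in the potential
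\begin{equation}\label{V}
V(x)=\tfrac12\nu^2|x|^2+W(x),\qquad W(x)=\int e^{\ii\kappa\cdot x}w(\d\kappa),\qquad\int(1+|\kappa|^2)|w|(\d\kappa)<\infty .
\end{equation}
Here $\nu>0$ and $W$ is real and even. We do not assume that $W$ is small. For instance, $W$ may be the Coulomb potential of a smeared nucleus, and the first term a weak trap. The trap prevents ionization, as the energy cut-off does in \cite{BFS}. The charge distribution of an electron is a real function $\varrho\in\mathrm{C}_0^\infty(\{|y|<1/2\})$ with $\q:=\int\varrho\neq0$. We set
\begin{equation*}
\beta:=\|\varrho\|_{\mathrm{L}^2}^2,\qquad\varrho_\xi:=\varrho(\cdot-\xi),\qquad P:=\sum_{\xi\in\Lambda}x_\xi\varrho_\xi .
\end{equation*}
Thus $P$ is the polarization of the crystal.

The state space is $\mathrm{L}^2(\R^{3|\Lambda|})\otimes\mathcal{F}$, where $\mathcal{F}$ is the bosonic Fock space over the divergence free fields in $\mathrm{L}^2(\R^3_y;\C^3)$. We write $u=u_\perp+u_\parallel$ for the Helmholtz decomposition, $k=-\ii\nabla_y$, $H_f=\d\Gamma(|k|)$ and $\Phi(h)=(a^*(h)+a(h))/\sqrt2$. Tested against a real vector field $u$, the vector potential, the transverse electric field, the magnetic field and the electric displacement are
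\begin{gather*}
A(u):=\Phi(|k|^{-\frac12}u_\perp),\qquad E_\perp(u):=-\Phi(\ii|k|^{\frac12}u_\perp),\\
B(u):=A(\curl u),\qquad D(u):=E_\perp(u)+\<P,u_\perp\> .
\end{gather*}
A field tested against a scalar function is understood as a vector. The dynamics is generated by the Pauli--Fierz Hamiltonian in the dipole approximation (see \cite{Sp04}),
\begin{equation}\label{H}
H:=\sum_{\xi\in\Lambda}\Big(\tfrac12\big(p_\xi-A(\varrho_\xi)\big)^2+V(x_\xi)\Big)+\tfrac12\|P_\parallel\|^2+H_f ,
\end{equation}
in which $\frac12\|P_\parallel\|^2$ is the Coulomb energy of the dipoles. Let $\cQ$ be the form domain of $H$ and $E_\gs:=\inf\sigma(H)$. For a normalized $\psi\in\cQ$, we write $\<X\>_\psi=\<\psi,X\psi\>$ and denote the excitation energy by
\begin{equation*}
\cE(\psi):=\<H-E_\gs\>_\psi .
\end{equation*}

Our goal is to describe the field in states of small energy density. We consider arbitrary normalized states $\psi_L$ such that
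\begin{equation}\label{energy}
\cE(\psi_L)\lesssim\delta_L^2L^3,\qquad\text{where }\delta_L>0\text{ and }\delta_L\to0\text{ as }L\to\infty .
\end{equation}
The number $\delta_L$ is the amplitude of the field. The value $\delta_L=L^{-2}$ corresponds to a bounded number of photons of wave length $L$. At the other end, $\delta_L$ may tend to zero as slowly as one likes. Let $\cD$ be the space of pairs $f=(u,v)$ of real vector fields with $u,v,\curl u,\curl v\in\mathrm{L}^2$. The macroscopic field observables are
\begin{equation*}
\Theta_L(f,t):=\frac{1}{\delta_LL^3}\,e^{\ii LtH}\Big(D\big(u(\cdot/L)\big)+B\big(v(\cdot/L)\big)\Big)e^{-\ii LtH},\qquad f\in\cD .
\end{equation*}

Given a positive definite $3\times3$ matrix $\varepsilon$, let $\varepsilon_\Omega(y)$ be equal to $\varepsilon$ in $\Omega$ and to $1$ outside. The macroscopic Maxwell equations
\begin{equation}\label{Maxwell}
\partial_t\mathbf{D}=\curl\mathbf{B},\qquad\partial_t\mathbf{B}=-\curl(\varepsilon_\Omega^{-1}\mathbf{D})
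\end{equation}
define a group $S(t)$ on $\mathrm{L}^2(\R^3;\R^6)$. The generator of the adjoint group has domain $\cD$ and core $\mathrm{C}_0^\infty$. We set $f_t:=S(t)^*f$. We can now state our main result.

\begin{theorem}\label{t1}
Let $V$ be as in \eqref{V}. There is $\beta_0\in(0,\infty]$, depending only on $V$ and equal to $\infty$ if $V$ is uniformly convex, such that the following holds for $\beta<\beta_0$. There is a symmetric matrix $\varepsilon>1$, depending only on $V$ and $\varrho$, such that for all $\Omega$, all states $\psi_L$ satisfying \eqref{energy}, all $f\in\cD$ and all $t\in\R$,
\begin{equation}\label{mean}
\lim_{L\to\infty}\big\<\Theta_L(f,t)-\Theta_L(f_t,0)\big\>_{\psi_L}=0 .
\end{equation}
If $\delta_L\geq L^{-2}$, then moreover
\begin{equation}\label{norm}
\lim_{L\to\infty}\big\|\big(e^{\ii\Theta_L(f,t)}-e^{\ii\Theta_L(f_t,0)}\big)\psi_L\big\|=0 .
\end{equation}
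\end{theorem}

By \eqref{mean}, the mean fields solve \eqref{Maxwell} in the limit. This includes reflection and refraction at $\partial\Omega$. By \eqref{norm}, the Heisenberg fields themselves do. For $\delta_L=L^{-2}$ the commutators of the $\Theta_L(f,0)$ do not depend on $L$, so that the limit is the \emph{quantized} Maxwell field of a dielectric body.

Let $\n^2$, with $\n>1$, be the smallest eigenvalue of $\varepsilon$. The next result is the maximal velocity estimate in matter.

\begin{theorem}\label{t2}
Let $\beta<\beta_0$, $\delta_L\geq L^{-2}$, and let $K\subset\Omega$ be compact. Let $U_L$ be unitary operators commuting with $e^{\ii\Theta_L(f',0)}$ for all $f'\in\cD$ vanishing near $K$. Assume that $\psi_L$ and $U_L\psi_L$ satisfy \eqref{energy}. If $f\in\cD$ and $0\leq t/\n<\dist(K,\supp f\cup\partial\Omega)$, then
\begin{equation*}
\lim_{L\to\infty}\Big(\big\<e^{\ii\Theta_L(f,t)}\big\>_{U_L\psi_L}-\big\<e^{\ii\Theta_L(f,t)}\big\>_{\psi_L}\Big)=0 .
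\end{equation*}
\end{theorem}

So an operation performed in $K$ does not change the statistics of the field at distances larger than $t/\n$. If $W$ and $\varrho$ have cubic symmetry, then $\varepsilon=\n^2$ and \eqref{Maxwell} reduces in $\Omega$ to the wave equation with speed $1/\n$. This speed is then attained, since the operators $U_L=\exp(\ii\delta_L^2L^4\Theta_L(f',0))$, with $\supp f'\subset K$, preserve \eqref{energy} and displace the macroscopic fields by the curls of the components of $f'$.

The estimate of \cite{BFS} was followed by minimal velocity bounds and by results on photon number and scattering \cite{DK,DGK,FS}. All of them concern a fixed, localized particle system, from which photons escape with speed $\mathrm{c}$. In extended matter, the microscopic theory of refraction is based on harmonic atoms, $W=0$, for which the equations of motion are linear \cite{Fa,Ho,HB}, or on mean field approximations \cite{CL,ELY}. For $W\neq0$, Theorem \ref{t1} is a linear hydrodynamic limit for an interacting Hamiltonian system with no gap. Such limits are usually derived under an ergodicity hypothesis \cite{NY}, or for two-point functions without identification of the conserved quantities \cite{Do}. The response of an equilibrium state to a slow external perturbation has been controlled for gapped or weakly interacting lattice systems \cite{BDF,GLMP} and for one-dimensional gapless fermions \cite{PSS}; the last two works, like ours, use information in imaginary time. We know of no earlier derivation of \eqref{Maxwell} for anharmonic quantum matter at fixed density and coupling. On the other hand, we do not treat full minimal coupling or amplitudes of order one, for which \eqref{Maxwell} should become non-linear, and we obtain no rate of convergence.

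The main step of the proof is to show that the defect $F$ in the constitutive law is negligible after averaging in time. In the theory of stochastic particle systems this is called the Boltzmann--Gibbs principle \cite{Sp91}. We derive it from the positivity of the energy. We compute the ground state energy of $H-\lambda F$ to second order, uniformly in $L$. We then show that a fixed unitary operator gains almost all of this second order energy from \emph{any} state of small energy density. If the time average of $F$ in such a state were not small, there would be a further gain, of first order, and the energy would fall below the bottom of the spectrum.

The second order computation is a homogenization problem in imaginary time. It is close to the one for the dipole gas and for gradient fields \cite{GK,NS}. We solve it with the convexity method of \cite{NS} and the coupling of Langevin dynamics of \cite{FuSp}. Convexity is obtained by integrating out the atoms, in the spirit of \cite{BB}.

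The plan of the paper is the following. In Section \ref{s2} we perform a Pauli--Fierz transformation and prove Theorems \ref{t1} and \ref{t2}, using results established later. Section \ref{s3} contains estimates on the functional integral. The response to slowly varying sources is computed in Section \ref{s4}. In Section \ref{s5} we estimate commutators in states of small energy density. Appendix \ref{sA} deals with the paths of a single atom, and Appendix \ref{sB} with domains and the ground state. The notation $\lesssim$ hides constants independent of $L$, of the state, and of the time cut-off $T$ introduced in Section \ref{s3}.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s2}

Let $\mathcal{U}:=e^{-\ii A(P)}$. Conjugation by $\mathcal{U}$ changes $p_\xi-A(\varrho_\xi)$ into $p_\xi$ and $D$ into $E_\perp$, and leaves $B$ and $x_\xi$ unchanged. Since the $\varrho_\xi$ have disjoint supports, $\|P\|^2=\beta\sum|x_\xi|^2$. Hence
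\begin{equation}\label{tH}
\tH:=\mathcal{U}H\mathcal{U}^*=\sum_{\xi\in\Lambda}\Big(\tfrac12p_\xi^2+\tfrac12\nu_1^2x_\xi^2+W(x_\xi)-x_\xi\cdot\varphi_\xi\Big)+H_f ,
\end{equation}
where $\nu_1^2:=\nu^2+\beta$ and $\varphi_\xi:=E_\perp(\varrho_\xi)$. From now on we work in this representation, so that $D=E_\perp$. For $\Theta=D(u)+B(v)$ with $(u,v)\in\cD$, the operator $e^{\ii\Theta}$ preserves $\cQ$ and, as forms on $\cQ$,
\begin{equation}\label{shift}
e^{-\ii\Theta}\tH e^{\ii\Theta}=\tH+B(\curl u)-D(\curl v)+\<P,\curl v\>+\tfrac12\|\curl u\|^2+\tfrac12\|\curl v\|^2 .
\end{equation}
The linear terms give the microscopic Maxwell equations
\begin{equation}\label{micro}
\ii[\tH,D]=\curl B,\qquad\ii[\tH,B]=-\curl(D-P).
\end{equation}
The mean fields in a state $\psi\in\cQ$ are square integrable functions and, by Corollary \ref{c33},
\begin{equation}\label{apriori}
\|\<x\>_\psi\|_{\ell^2}+\|\<\varphi\>_\psi\|_{\ell^2}+\|\<D\>_\psi\|_{\mathrm{L}^2}+\|\<B\>_\psi\|_{\mathrm{L}^2}\lesssim\cE(\psi)^{\frac12}.
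\end{equation}

In Section \ref{s4} we construct a symmetric matrix $\alpha$, with $0<\alpha<\beta^{-1}$, which is the polarizability of an atom inside the crystal. For $g\in\mathrm{C}_0^\infty(\Omega;\R^3)$ and $\tau>0$, we set
\begin{equation}\label{F}
F:=\sum_{\xi}g(\xi/L)\cdot(x_\xi-\alpha\varphi_\xi),\qquad F(t):=e^{\ii t\tH}Fe^{-\ii t\tH},\qquad\overline{F}:=\frac1{2\tau}\int_{-\tau}^\tau F(t)\,\d t .
\end{equation}
If $\cE(\psi)\leq\delta^2L^3$, then \eqref{apriori} gives $|\<F(t)\>_\psi|\lesssim\delta L^3$. Averaging in time improves this bound.

\begin{theorem}\label{t3}
For all $g\in\mathrm{C}_0^\infty(\Omega;\R^3)$ and $\eta>0$, there are $\tau,L_0,\delta_0>0$ such that
\begin{equation*}
|\<\overline{F}\>_\psi|\leq\eta\,\delta L^3
\end{equation*}
whenever $L\geq L_0$, $0<\delta\leq\delta_0$ and $\cE(\psi)\leq\delta^2L^3$.
\end{theorem}

We deduce the results of the introduction from Theorem \ref{t3} before proving it.

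\begin{proof}[Proof of Theorem \ref{t1}]
Let $\<\cdot\>_t$ denote the expectation in $e^{-\ii Lt\tH}\psi_L$. We set $\mathbf{D}_L(t,y):=\delta_L^{-1}\<D\>_t(Ly)$ and define $\mathbf{B}_L$ and $\mathbf{P}_L$ likewise. Let $\mathbf{x}_L(t)$ and $\boldsymbol{\varphi}_L(t)$ be the step functions equal to $\delta_L^{-1}\<x_\xi\>_t$ and $\delta_L^{-1}\<\varphi_\xi\>_t$ on the cube of side $1/L$ centered at $\xi/L$, for $\xi\in\Lambda$, and to $0$ elsewhere. By \eqref{apriori}, all these functions are bounded in $\mathrm{L}^\infty(\R;\mathrm{L}^2)$. By \eqref{micro},
\begin{equation}\label{scaled}
\partial_t\mathbf{D}_L=\curl\mathbf{B}_L,\qquad\partial_t\mathbf{B}_L=-\curl(\mathbf{D}_L-\mathbf{P}_L).
\end{equation}
Every sequence $L\to\infty$ therefore has a subsequence along which they converge weakly-$*$, and along which $\mathbf{D}_L(t)$ and $\mathbf{B}_L(t)$ converge weakly for every $t$. We denote the limits by dropping the index $L$. They satisfy \eqref{scaled}, $\mathbf{P}=\q\mathbf{x}$, and $\mathbf{x}=0$ almost everywhere outside $\Omega$.

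Let $\phi\in\mathrm{C}_0^\infty(\R)$. Replacing $F$ by $\overline{F}$ in $\delta_L^{-1}L^{-3}\int\phi(t)\<F\>_t\,\d t$ produces an error $\mathcal{O}(\tau/L)$. Theorem \ref{t3} thus yields
\begin{equation}\label{law1}
\mathbf{x}=\alpha\boldsymbol{\varphi}\qquad\text{in }\Omega .
\end{equation}

Next we compute the local field $\boldsymbol{\varphi}$. Let $G_L(y):=\sum_\xi g(\xi/L)\varrho(Ly-\xi)$, which converges weakly to $\q g$. We have
\begin{equation*}
\<g,\boldsymbol{\varphi}_L\>=\big\<G_L,(\mathbf{D}_L-\mathbf{P}_L)_\perp\big\>+\big\<G_L,(\mathbf{P}_L)_\perp\big\>+o(1),
\end{equation*}
and we integrate this against $\phi(t)$. By \eqref{scaled}, $\int\phi\,(\mathbf{D}_L-\mathbf{P}_L)_\perp\d t$ is bounded in $\mathrm{H}^1$, hence converges strongly in $\mathrm{L}^2_{\rm loc}$. So the first term tends to $\q\<g,\mathbf{D}-\q\mathbf{x}_\perp\>$. To treat the second one, let $\Pi(k):=1-k\otimes k/|k|^2$, $\widehat\varrho(k):=\int e^{-\ii k\cdot y}\varrho(y)\d y$ and
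\begin{equation}\label{symbol}
\widehat{\cC}(\omega,k):=\sum_{k'\in k+2\pi\Z^3}|\widehat\varrho(k')|^2\frac{|k'|^2}{\omega^2+|k'|^2}\Pi(k'),\qquad\cC_0:=\sum_{k'\in2\pi\Z^3\setminus\{0\}}|\widehat\varrho(k')|^2\Pi(k').
\end{equation}
By Parseval's identity on the unit cube, $0\leq\widehat{\cC}\leq\beta$ and $0\leq\cC_0\leq\beta-\q^2$. The matrix $\<\varrho_\xi,\Pi\varrho_{\xi'}\>$ is the Fourier multiplier on $\Z^3$ with symbol $\widehat{\cC}(0,k)$, which equals $\q^2\Pi(k)+\cC_0+o(1)$ as $k\to0$. Applying this multiplier to $g(\cdot/L)$, we see that the second term tends to $\<\q^2g_\perp+\cC_0g,\mathbf{x}\>$. Therefore
\begin{equation}\label{law2}
\boldsymbol{\varphi}=\q\mathbf{D}+\cC_0\mathbf{x}\qquad\text{in }\Omega .
\end{equation}

Equations \eqref{law1} and \eqref{law2} give $\mathbf{D}=\varepsilon_\Omega(\mathbf{D}-\mathbf{P})$ with
\begin{equation}\label{eps}
\varepsilon:=1+\q^2\big(\alpha^{-1}-\cC_0-\q^2\big)^{-1}.
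\end{equation}
We have $\varepsilon>1$ since $\alpha^{-1}>\beta$. Thus $(\mathbf{D},\mathbf{B})$ is a bounded, weakly continuous weak solution of \eqref{Maxwell}. As $\mathrm{C}_0^\infty$ is a core for the adjoint generator, $(\mathbf{D},\mathbf{B})(t)=S(t)(\mathbf{D},\mathbf{B})(0)$. Since $\<\Theta_L(f,t)\>_{\psi_L}=\<f,(\mathbf{D}_L,\mathbf{B}_L)(t)\>$, this proves \eqref{mean}.

Let $Z_L:=\Theta_L(f,t)-\Theta_L(f_t,0)$. If $\psi_L'$ and $\psi_L''$ satisfy \eqref{energy}, so do the vectors $\psi_L'+\frac12\ii^m\psi_L''$ after normalization. By polarization, $\<\psi_L',Z_L\psi_L''\>$ is bounded and tends to $0$. Now take
\begin{equation*}
\psi_L'=e^{\ii s\Theta_L(f,t)}\psi_L,\qquad\psi_L''=e^{\ii s\Theta_L(f_t,0)}\psi_L,\qquad0\leq s\leq1 .
\end{equation*}
By \eqref{shift} and \eqref{apriori}, their energies are $\lesssim\cE(\psi_L)+\delta_L^{-2}L^{-5}$, so they satisfy \eqref{energy} uniformly in $s$ if $\delta_L\geq L^{-2}$. Integrating $\partial_s\<\psi_L',\psi_L''\>=-\ii\<\psi_L',Z_L\psi_L''\>$, we obtain \eqref{norm}.
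\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{norm}, it suffices to show that $f_t$ vanishes near $K$. Choose a neighborhood $K'\subset\Omega$ of $K$ and $t'>t$ with $t'/\n<\dist(K',\supp f\cup\partial\Omega)$. Let $\phi(y):=\min(\n\dist(y,K'),t')$. For a solution of \eqref{Maxwell}, set $\mathbf{E}=\varepsilon_\Omega^{-1}\mathbf{D}$ and $\mathbf{e}=\frac12(\mathbf{E}\cdot\mathbf{D}+|\mathbf{B}|^2)$. Since $\nabla\phi$ vanishes outside $\Omega$, we have $|\nabla\phi\cdot(\mathbf{E}\times\mathbf{B})|\leq\mathbf{e}$. Poynting's identity gives
\begin{equation*}
\int e^{s\phi}\,\mathbf{e}(t)\,\d y\leq e^{st}\int e^{s\phi}\,\mathbf{e}(0)\,\d y,\qquad s>0 .
\end{equation*}
Letting $s\to\infty$, we see that a solution with data supported in $K'$ vanishes on $\supp f$ at time $t$. By duality, $f_t=0$ on $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\psi_\gs$ be the ground state of Lemma \ref{lB2}, let $\d\sigma(\omega)$ be the spectral measure of $\tH-E_\gs$ in the vector $F\psi_\gs$, and let
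\begin{equation*}
\cA:=\sum_\xi g(\xi/L)\cdot\alpha g(\xi/L).
\end{equation*}
By Proposition \ref{p41}, we can fix $\tau$ such that, for $L$ large and $|\lambda|$ small,
\begin{gather}
\tH-E_\gs-\lambda F\geq-\tfrac12\lambda^2(\cA+\eta L^3),\label{lower}\\
\Big|\int\frac2\omega\,\d\sigma-\cA\Big|\leq\eta L^3,\qquad\int\frac2\omega\,\frac{1-e^{-\omega\tau}}{\omega\tau}\,\d\sigma\leq2\eta L^3 .\label{spectral}
\end{gather}
We introduce the operator
\begin{equation*}
X:=\int_{-\tau}^\tau\frac{t-\tau\operatorname{sgn}t}{2\tau}F(t)\,\d t,\qquad\text{for which}\qquad\ii[\tH,X]=F-\overline{F},
\end{equation*}
and the states $\psi^\mu:=e^{\ii\mu X}\psi$. The differentiations in $\mu$ below are justified by Lemma \ref{lB1}. We have
\begin{equation}\label{dE}
\partial_\mu\cE(\psi^\mu)=\<F-\overline{F}\>_{\psi^\mu},
\end{equation}
which is $\lesssim L^{3/2}\cE(\psi^\mu)^{1/2}$ in modulus by \eqref{apriori}. Hence
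\begin{equation}\label{stay}
\cE(\psi^\mu)\lesssim(\delta+|\mu|)^2L^3 .
\end{equation}

In the ground state, $\<\ii[F(s),F(t)]\>_{\psi_\gs}=2\int\sin\omega(s-t)\,\d\sigma$. With $r(\omega):=\sin(\omega\tau)/(\omega\tau)$, this gives
\begin{equation*}
\<\ii[F,X]\>_{\psi_\gs}=\int\frac2\omega(1-r)\,\d\sigma,\qquad\<\ii[\overline{F},X]\>_{\psi_\gs}=\int\frac2\omega\,r(1-r)\,\d\sigma .
\end{equation*}
Since $|\sin s|\leq2(1-e^{-s})$ for $s\geq0$, \eqref{spectral} shows that these two numbers are $\cA+\mathcal{O}(\eta L^3)$ and $\mathcal{O}(\eta L^3)$, with numerical constants.

Both commutators are integrals of the operators $e^{\ii t\tH}\ii[F(s-t),F]e^{-\ii t\tH}$ with $|s|,|t|\leq\tau$, and $e^{-\ii t\tH}$ preserves the energy. By \eqref{stay}, Proposition \ref{p51} and dominated convergence, their expectations in $\psi^\mu$ and in $\psi_\gs$ differ by at most $\eta L^3$, provided that $L$ is large and $\delta+|\mu|$ is smaller than a constant independent of $L$. Thus
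\begin{equation*}
\partial_\mu\<F\>_{\psi^\mu}=\cA+\mathcal{O}(\eta L^3),\qquad\partial_\mu\<\overline{F}\>_{\psi^\mu}=\mathcal{O}(\eta L^3).
\end{equation*}
Together with \eqref{dE}, this yields
\begin{equation*}
\partial_\mu\big(\cE(\psi^\mu)-\mu\<F\>_{\psi^\mu}\big)=-\<\overline{F}\>_\psi-\mu\cA+\mathcal{O}(\eta|\mu|L^3).
\end{equation*}
We integrate from $0$ to $\lambda$ and apply \eqref{lower} to the state $\psi^\lambda$. The terms $\frac12\lambda^2\cA$ cancel, and we are left with
\begin{equation*}
\lambda\<\overline{F}\>_\psi\leq\delta^2L^3+\mathrm{C}\eta\lambda^2L^3
\end{equation*}
for a numerical constant $\mathrm{C}$. If $\delta$ is small, we may take $\lambda=\pm\delta\eta^{-1/2}$. This gives $|\<\overline{F}\>_\psi|\leq(1+\mathrm{C})\eta^{1/2}\delta L^3$, which proves the theorem since $\eta$ is arbitrary.
\end{proof}

\section{Estimates on the functional integral}\label{s3}

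In this section $t$ is the imaginary time. Let $\PP_0$ be the law of the $\R^3$-valued Ornstein--Uhlenbeck process with covariance $(-\partial_t^2+\nu_1^2)^{-1}$. For compactly supported $f\in\mathrm{L}^2(\R;\R^3)$ and $\chi:\R\to[0,1]$, we consider the probability measure
\begin{equation*}
\PP_{f,\chi}\propto\exp\Big(\int\big(f\cdot x-\chi W(x)\big)\d t\Big)\PP_0 .
\end{equation*}
We denote its mean by $\mathsf{m}_{f,\chi}(t)$ and its covariance by $\mathsf{a}_{f,\chi}(t,t')$. Note that $\mathsf{a}$ is the derivative of $\mathsf{m}$ with respect to $f$, and that $\mathsf{m}$ is odd in $f$.

\begin{lemma}\label{l31}
There is $c>0$ such that, uniformly in $f,f',\chi,\chi'$,
\begin{gather}
|\mathsf{a}_{f,\chi}(t,t')|\lesssim e^{-c|t-t'|},\label{a1}\\
|(\mathsf{m}_{f,\chi}-\mathsf{m}_{f',\chi'})(t)|+e^{c|t-t'|}|(\mathsf{a}_{f,\chi}-\mathsf{a}_{f',\chi'})(t,t')|\lesssim\int e^{-c|t-s|}\big(|f-f'|+|\chi-\chi'|\big)(s)\,\d s .\label{a2}
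\end{gather}
There is $\beta_0$ as in Theorem \ref{t1} such that, for $\beta<\beta_0$ and some $\theta<1$, we have on $\mathrm{L}^2(\R;\R^3)$
\begin{equation}\label{a3}
0\leq\mathsf{a}_{f,\chi}\leq\theta/\beta .
\end{equation}
\end{lemma}

\begin{proof}
The translation of $x$ by $(-\partial_t^2+\nu_1^2)^{-1}f$ removes the linear term and brings $\PP_{f,\chi}$ to the form of Lemma \ref{lA1}. Hence the joint cumulants of order $2$ and $3$ of the variables $x(t)$ and $W(x(t))$ decay exponentially, uniformly in $f$ and $\chi$. This gives \eqref{a1} and, by differentiating along the segment from $(f,\chi)$ to $(f',\chi')$, \eqref{a2}. The constants are uniform for $\beta\leq1$, so \eqref{a3} follows from \eqref{a1} for small $\beta$. If $V''\geq c_0>0$, then $\nu_1^2+\chi W''\geq\beta+\min(c_0,\nu^2)$, and \eqref{a3} follows for every $\beta$ from the Brascamp--Lieb inequality \cite{BL}.
\end{proof}

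By \eqref{a2}, $\mathsf{m}$ and $\mathsf{a}$ extend, with the same properties, to all $\chi$ and all $f$ with $e^{-c|t|}f\in\mathrm{L}^1$.

The vacuum covariance of the fields $\varphi_\xi$ in imaginary time is
\begin{equation*}
\cC(t-t',\xi-\xi')=\tfrac12\big\<\varrho_\xi,\Pi\,|k|e^{-|t-t'||k|}\varrho_{\xi'}\big\> .
\end{equation*}
As an operator on $\mathrm{L}^2(\R\times\Z^3;\R^3)$, $\cC$ has the symbol \eqref{symbol}, so that $0\leq\cC\leq\beta$. Let $\mathbb{G}$ be the centered Gaussian measure with this covariance. For $T\in\N$, let $\one$ be the characteristic function of $[-T,T]\times\Lambda$, and define the probability measure
\begin{equation*}
\mu_T(\d x,\d\varphi)\propto\exp\Big(\sum_{\xi\in\Lambda}\int_{-T}^T\big(x_\xi\cdot\varphi_\xi-W(x_\xi)\big)\d t\Big)\,\PP_0^{\otimes\Lambda}(\d x)\,\mathbb{G}(\d\varphi).
\end{equation*}
It is even. Let $\psi_0$ be the tensor product of the oscillator ground states and the Fock vacuum. By the Feynman--Kac formula (see Appendix \ref{sB}), $\mu_T$ represents $\<\psi_0,e^{-2T\tH}\psi_0\>$ and, for every real linear function $Y$ of the $x_\xi$ and $\varphi_\xi$,
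\begin{equation}\label{FK}
\inf\sigma(\tH-Y)=E_\gs-\lim_{T\to\infty}\frac1{2T}\log\mu_T\Big(\exp\int_{-T}^TY\,\d t\Big).
\end{equation}

Given $\varphi$, the atoms are independent, with laws $\PP_{\one\varphi_\xi,\one}$. The marginal law of $\varphi$ is proportional to $e^{\Psi(\varphi)}\mathbb{G}$, where
\begin{equation}\label{Psi}
\Psi'(\varphi)_\xi=\one\,\mathsf{m}_{\one\varphi_\xi,\one},\qquad0\leq\Psi''\leq\theta/\beta .
\end{equation}
So this marginal is uniformly log-concave, even if $V$ is not convex. We set
\begin{equation*}
\|x\|_*^2:=\sum_{\xi\in\Lambda}\sum_{m=-T}^{T-1}\sup_{m\leq t\leq m+1}|x_\xi(t)|^2 .
\end{equation*}

\begin{lemma}\label{l32}
There is $\mathrm{C}>0$, independent of $L$ and $T$, such that every real function $G(x)$ which is Lipschitz for $\|\cdot\|_*$ satisfies
\begin{equation}\label{conc}
\mu_T(e^G)\leq\exp\big(\mu_T(G)+\mathrm{C}\Lip(G)^2\big).
\end{equation}
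\end{lemma}

\begin{proof}
By Lemma \ref{lA2}, the conditional law of $x$ given $\varphi$ satisfies \eqref{conc}, uniformly in $\varphi$. In particular the conditional variance of $G$ is $\lesssim\Lip(G)^2$. The derivative of $\mu_T(G|\varphi)$ in the direction $f$ is the conditional covariance of $G$ and $\<f,x\>$. By \eqref{a3}, it is $\lesssim\Lip(G)\|f\|_{\mathrm{L}^2}$. In terms of the white noise underlying $\mathbb{G}$, the potential of the marginal law of $\varphi$ has Hessian at least $1-\theta$. The Bakry--\'Emery and Herbst inequalities \cite{BGL}, applied to $\mu_T(G|\varphi)$, complete the proof.
\end{proof}

\begin{corollary}\label{c33}
Estimate \eqref{apriori} holds.
\end{corollary}

\begin{proof}
By \eqref{FK} and \eqref{conc}, $\sum b_\xi\cdot x_\xi\leq\tH-E_\gs+\mathrm{C}\|b\|_{\ell^2}^2$. Optimizing in $b$ bounds $\<x\>_\psi$, and hence $\<P\>_\psi$. The left hand side of \eqref{shift} is at least $E_\gs$. Optimizing in $(u,v)$ gives
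\begin{equation*}
\|\<B\>_\psi\|^2+\|\<D-P_\perp\>_\psi\|^2\leq2\cE(\psi).
\end{equation*}
Finally, $\|\<\varphi\>_\psi\|^2\leq\beta\|\<D\>_\psi\|^2$.
\end{proof}

\section{Response to slowly varying sources}\label{s4}

In this section we construct $\alpha$ and establish \eqref{lower} and \eqref{spectral}. The objects $F$, $\cA$ and $\sigma$ are those of Section \ref{s2}.

\begin{proposition}\label{p41}
There is a symmetric matrix $\alpha$, depending only on $V$ and $\varrho$, with $0<\alpha\leq\theta/\beta$ and the following property. For all $g\in\mathrm{C}_0^\infty(\Omega;\R^3)$ and $\eta>0$ there is $N$ such that \eqref{lower} and \eqref{spectral} hold for all $L\geq N$, all $|\lambda|\leq1/N$ and all integers $\tau\geq N$.
\end{proposition}

\begin{proof}
Let $T$ be a multiple of $\tau$. We divide $[-T,T]$ into intervals $I$ of length $\tau$, choose a sign $\epsilon_I$ for each, and define the source
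\begin{equation*}
h(t,\xi):=\sum_I\epsilon_I1_I(t)\,g(\xi/L).
\end{equation*}
Below, $o(\cdot)$ refers to an arbitrary sequence of parameters with $L,\tau\to\infty$ and $0\neq\lambda\to0$, and with arbitrary $T$ and signs.

\emph{Step 1. Stationary fields.} Let $\gamma(s,t,\xi)$ be the centered Gaussian field with covariance $e^{-|s-s'|}\cC$, where $s\in\R$ is an auxiliary time. A \emph{stationary field} $Z$ is the family of translates in $(s,t,\xi)$ of a square integrable $\R^3$-valued function of $\gamma$. We write $|Z|^2:=\E|Z(0)|^2$. For fields which are stationary in $s$ only, we write
\begin{equation*}
|\!|\!|Y|\!|\!|^2:=\E\|Y(0,\cdot,\cdot)\|^2_{\mathrm{L}^2(\R\times\Z^3)},\qquad Y\approx Y'\ \text{ if }\ |\!|\!|Y-Y'|\!|\!|^2=o(L^3T).
\end{equation*}
The operator $(\cR Y)(s):=\int_0^\infty e^{-s'}Y(s-s')\d s'$ is a contraction for both norms.

The spectral measure of $\gamma$ with respect to translations in $(t,\xi)$ is absolutely continuous, so these translations are ergodic. The spectral measure of a centered stationary field $Z$ thus has no atom at the origin. We define $\cC Z$ by the spectral theorem; it is centered and $|\cC Z|\leq\beta|Z|$.

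Let $\phi$ be $\one$ or a component of $h$. Then $\|\phi(\cdot+z)-\phi\|^2=o(L^3T)$ for every $z\in\R\times\Z^3$. Hence the mass of $|\widehat\phi|^2$ outside any neighborhood of the origin is $o(L^3T)$. Since $\widehat{\cC}$ is bounded, and continuous away from the origin, Plancherel's formula and dominated convergence give
\begin{equation}\label{slow1}
\cC(\phi Z)\approx\phi\,\cC Z\qquad\text{for centered stationary }Z .
\end{equation}
If $a$ is a stationary random operator acting on each atom separately and satisfying \eqref{a1}, the triangle inequality gives
\begin{equation}\label{slow2}
a(\phi Z)\approx\phi\,aZ\qquad\text{for stationary }Z .
\end{equation}
If $a$ also satisfies \eqref{a3}, then \eqref{slow2} with $\phi=\one$ shows that
\begin{equation}\label{slow3}
|aZ|^2\leq(\theta/\beta)\,\E(Z\cdot aZ),\qquad|aZ|\leq(\theta/\beta)|Z| .
\end{equation}

\emph{Step 2. Definition of $\alpha$.} Write $\mathsf{m}(\varphi)_\xi:=\mathsf{m}_{\varphi_\xi,1}$. By \eqref{slow3}, the map $\varphi\mapsto\gamma+\cR\cC\,\mathsf{m}(\varphi)$ has Lipschitz constant $\theta$ on the stationary fields which are odd functions of $\gamma$. Let $\varphi^\infty$ be its fixed point, and let $a$ be the operator acting as $\mathsf{a}_{\varphi^\infty_\xi,1}$ on the atom $\xi$. For the same reason, for each $n\in\R^3$ there is a unique stationary field $Un$ such that
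\begin{equation}\label{corrector}
Un=n+\cR\cC(aUn-\alpha n),\qquad\text{where }\alpha n:=\E(aUn).
\end{equation}
Both $Un$ and $\alpha n$ are linear in $n$, and $\E(Un)=n$. With $J:=aUn-\alpha n$, \eqref{slow3} and \eqref{corrector} give
\begin{equation*}
|\alpha n|^2+|J|^2\leq(\theta/\beta)\big(n\cdot\alpha n+\E(J\cdot\cR\cC J)\big)\leq(\theta/\beta)\,n\cdot\alpha n+\theta|J|^2 .
\end{equation*}
Therefore
\begin{equation}\label{alpha}
|\alpha n|^2\leq(\theta/\beta)\,n\cdot\alpha n .
\end{equation}

\emph{Step 3. The response.} Let $F_h:=\<h,x\>-\<\alpha h,\varphi\>$ and $\mu^\lambda\propto e^{\lambda F_h}\mu_T$. The law of $\one\varphi$ under $\mu^\lambda$ has a density proportional to $\exp(\Psi(\varphi+\lambda h)-\lambda\<\alpha h,\varphi\>)$ with respect to the Gaussian measure with trace class covariance $\one\cC\one$. It is the invariant measure of the corresponding Langevin equation with mobility $\one\cC\one$. Hence it is the law, at fixed $s$, of the $s$-stationary solution of
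\begin{equation}\label{Langevin}
\varphi^\lambda=\one\gamma+\one\cR\cC\big(\Psi'(\varphi^\lambda+\lambda h)-\lambda\alpha h\big).
\end{equation}
(By \eqref{Psi} the right hand side is a strict contraction. So the solution exists, is unique, and is the limit of its finite dimensional approximations, for which the statement is classical.)

By \eqref{slow1} and \eqref{a2}, $\one\varphi^\infty\approx\one\gamma+\one\cR\cC\Psi'(\one\varphi^\infty)$. The contraction property then gives $\varphi^0\approx\one\varphi^\infty$. The field $u:=\lambda^{-1}(\varphi^\lambda-\varphi^0)+h$ solves
\begin{equation}\label{u}
u=h+\one\cR\cC(a^\lambda u-\alpha h),\qquad a^\lambda:=\int_0^1\Psi''(\varphi^0+r\lambda u)\,\d r .
\end{equation}
Thus $|\!|\!|u|\!|\!|^2\lesssim L^3T$, and $\varphi^0+r\lambda u\approx\one\varphi^\infty$ uniformly in $r$.

By \eqref{a2}, it follows that $a^\lambda(\phi Z)\approx\one a(\phi Z)$ for bounded stationary $Z$. This extends to all stationary $Z$, since $a^\lambda$ and $a$ are uniformly bounded. With \eqref{slow2}, we get $a^\lambda(Uh)\approx(aU)h$. Now \eqref{corrector} and \eqref{slow1} show that
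\begin{equation*}
Uh\approx h+\one\cR\cC\big(a^\lambda(Uh)-\alpha h\big).
\end{equation*}
Comparing with \eqref{u}, we obtain $u\approx Uh$ and $a^\lambda u\approx(aU)h$.

On the support of $\one$ we have $\mu^\lambda(x)=\E\Psi'(\varphi^\lambda+\lambda h)=\lambda\E(a^\lambda u)$ and $\mu^\lambda(\varphi)=\lambda\E(u-h)$, because $\mu_T$ is even. We conclude that
\begin{equation}\label{response}
\lambda^{-1}\one\mu^\lambda(x)\approx\alpha h,\qquad\lambda^{-1}\one\mu^\lambda(\varphi)\approx0 .
\end{equation}

\emph{Step 4. Conclusion.} Letting $\lambda\to0$ first in \eqref{response}, we find, for any two sources of the above form,
\begin{equation}\label{variance}
\mu_T(F_{h'}F_h)=\<h',\alpha h\>+o(L^3T).
\end{equation}
So $\alpha$ is symmetric, and $0\leq\alpha\leq\theta/\beta$ by \eqref{alpha}.

Take all signs equal to $+1$. By \eqref{response}, $\partial_\lambda\log\mu_T(e^{\lambda F_h})=2T\lambda(\cA+o(L^3))$. Hence \eqref{FK} gives
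\begin{equation}\label{second}
\inf\sigma(\tH-\lambda F)=E_\gs-\tfrac12\lambda^2\big(\cA+o(L^3)\big)\qquad\text{as }L\to\infty,\ \lambda\to0 ,
\end{equation}
which implies \eqref{lower}. Let $c_1:=\nu_1^2+\|W''\|_\infty$. Translating each $x_\xi$ by $\lambda g(\xi/L)/c_1$ in the even state $\psi_\gs$, we see that the left hand side of \eqref{second} is at most $E_\gs-\frac{\lambda^2}{2c_1}\sum|g(\xi/L)|^2$. Thus $\alpha\geq1/c_1$.

Finally, we average \eqref{variance}, with $h'=h$, over the signs. We get
\begin{equation*}
\frac1{2T}\sum_I\mu_T\Big(\Big(\int_IF\,\d t\Big)^2\Big)=\cA+o(L^3).
\end{equation*}
Let $T\to\infty$ at fixed $L$ and $\tau$. By Lemma \ref{lB2}, the terms of the sum are uniformly bounded, and those with $I$ far from $\pm T$ tend to $\int\d\sigma\int_I\int_Ie^{-\omega|t-t'|}\d t\,\d t'$. Therefore, for $L,\tau\geq N$ with $N$ large,
\begin{equation*}
\Big|\int\frac2\omega\Big(1-\frac{1-e^{-\omega\tau}}{\omega\tau}\Big)\d\sigma-\cA\Big|\leq\eta L^3 ,
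\end{equation*}
where the integrand equals $\tau$ at $\omega=0$. Letting $\tau\to\infty$ shows that $\sigma(\{0\})=0$ and gives the first bound in \eqref{spectral}. The second one follows by subtraction.
\end{proof}

\begin{remark}
If $W=0$, then $U=1$ and $\alpha=\nu_1^{-2}$. If in addition $\varrho$ has cubic symmetry, then $\cC_0=\frac23(\beta-\q^2)$, and \eqref{eps} becomes the Clausius--Mossotti formula $\frac{\varepsilon-1}{\varepsilon+2}=\frac{\q^2}{3\nu^2+\beta}$.
\end{remark}

\section{Commutator estimates}\label{s5}

We return to real time and prove the last result used in Section \ref{s2}.

\begin{proposition}\label{p51}
Let $g\in\mathrm{C}_0^\infty(\Omega;\R^3)$ and $t_0>0$. There are $\mathrm{C}$ and $L_0$ such that, for $L\geq L_0$ and $|t|\leq t_0$, the form $\cK(t):=\ii[F(t),F]$ on $\cQ$ is bounded by $\mathrm{C}L^3$. For each such $t$,
\begin{equation*}
\lim_{\delta\to0}\ \sup_{L\geq L_0}\ \sup_{\cE(\psi)\leq\delta^2L^3}L^{-3}\big|\<\cK(t)\>_\psi-\<\cK(t)\>_{\psi_\gs}\big|=0 .
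\end{equation*}
\end{proposition}

Let $\mathcal{B}_\xi$ be a closed ball centered at $\xi$, of fixed radius less than $1/2$, containing $\supp\varrho_\xi$. Let $z=(a,b,u,v)$ consist of two finitely supported sequences $a,b:\Z^3\to\R^3$ and two fields $u,v\in\mathrm{C}_0^\infty(\R^3;\R^3)$. Its \emph{support} is the union of $\supp u$, $\supp v$ and the balls $\mathcal{B}_\xi$ with $(a_\xi,b_\xi)\neq0$. We denote by $z^\xi$ its translate by $\xi$. When $a$ and $b$ are supported in $\Lambda$, we set
\begin{equation*}
\Theta(z):=\sum_\xi(a_\xi\cdot x_\xi+b_\xi\cdot p_\xi)+D(u)+B(v),\qquad\cW(z):=e^{\ii\Theta(z)}.
\end{equation*}
The next lemma says that a state of small energy density is locally close to the ground state at most places.

\begin{lemma}\label{l52}
For each $z$,
\begin{equation*}
\lim_{\delta\to0}\ \sup_L\ \sup_{\cE(\psi)\leq\delta^2L^3}L^{-3}\sum_\xi\big|\<\cW(z^\xi)\>_\psi-\<\cW(z^\xi)\>_{\psi_\gs}\big|=0,
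\end{equation*}
where the sum runs over the $\xi\in\Lambda$ for which $\cW(z^\xi)$ is defined.
\end{lemma}

\begin{proof}
The constants in this proof depend on $z$. Splitting $\Z^3$ into finitely many sublattices, we may restrict $\xi$ to a set $\Lambda'$ for which the $z^\xi$ have disjoint supports. Let $|c_\xi|=1$ and
\begin{equation*}
A_\xi:=\tfrac12\big(c_\xi\cW(z^\xi)+\bar c_\xi\cW(-z^\xi)\big).
\end{equation*}
These operators commute. It suffices to bound $\sum(\<A_\xi\>_\psi-\<A_\xi\>_{\psi_\gs})$ from above, uniformly in the $c_\xi$.

For $0<\lambda\leq1/2$, let $M:=\prod_\xi(1+\lambda A_\xi)$ and $\cT:=e^{-(\tH-E_\gs)/2}Me^{-(\tH-E_\gs)/2}$. We have $e^{-(\tH-E_\gs)}\leq\|\cT\|M^{-1}$. Since the logarithm is operator monotone,
\begin{equation}\label{log}
\lambda\sum_\xi\<A_\xi\>_\psi-\lambda^2|\Lambda'|\leq\<\log M\>_\psi\leq\cE(\psi)+\log\|\cT\| .
\end{equation}
The vectors $\phi=\cW(a',0,u',0)\psi_0$ with $\|a'\|_{\ell^2}+\|u'\|_{\mathrm{H}^1}\leq1$ form a total set. Hence $\|\cT\|$ is the supremum, over these vectors, of $\lim_{T\to\infty}\<\phi,\cT^{2T}\phi\>^{1/2T}$.

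\emph{Step 1. A path integral for $\<\phi,\cT^{2T}\phi\>$.} Let $i=(t_i,\xi_i)$ run over the pairs of a half-integer $t_i\in(-T,T)$ and a point $\xi_i\in\Lambda'$. Expanding the factors $M$, we obtain matrix elements of $e^{-2T\tH}$ in $\psi_0$ with insertions $\cW(\epsilon_iz^{\xi_i})$ at the times $t_i$, where $\epsilon_i\in\{0,\pm1\}$. There are two more insertions at $\pm T$, coming from $\phi$. In this step we treat them as two further indices, with $\epsilon_i=1$.

Let $a^i,b^i$ be the atomic components of the insertion $i$. Up to a phase $\exp(\ii\epsilon_i^2a^i\cdot b^i/2)$, its atomic part multiplies by $e^{\ii\epsilon_ia^i\cdot x(t_i)}$ and makes the path jump by $-\epsilon_ib^i$. Let $j_i(t)$ be $b^i$ times a fixed function of $t-t_i$, which vanishes outside $[-\frac13,0]$, is smooth on $(-\infty,0)$, and equals $1$ on $[-\frac16,0)$. We write the path as $x+\sum\epsilon_ij_i$, with $x$ continuous. Relative to $\PP_0^{\otimes\Lambda}$, this change of variables produces the factor
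\begin{equation*}
\prod_i\exp\Big(-\epsilon_i\<-j_i''+\nu_1^2j_i,x\>-\tfrac12\epsilon_i^2\big(\|j_i'\|^2+\nu_1^2\|j_i\|^2\big)\Big),
\end{equation*}
where the derivatives are taken away from $t_i$.

The field part of the insertion is $\exp(\ii\epsilon_i\Phi(|k|^{1/2}\zeta_i))$, where $\zeta_i=-\ii u^i_\perp+|k|^{-1}\curl v^i$. For a given path $X$, Wick's theorem shows that the vacuum expectation over the field is
\begin{equation*}
\exp\Big(\tfrac12\<X,\cC X\>+\ii\sum_i\epsilon_i\<X,J_i\>-\tfrac12\sum_{i,i'}\epsilon_i\epsilon_{i'}Q_{ii'}\Big).
\end{equation*}
Here $J_i(t,\xi)=\frac12\<-\ii\Pi\varrho_\xi,|k|e^{-|t-t_i||k|}\zeta_i\>$ for $t>t_i$ and $Q_{ii'}=\frac12\<\zeta_i,|k|e^{-|t_i-t_{i'}||k|}\zeta_{i'}\>$ for $t_i\geq t_{i'}$; for the opposite time orders one takes the complex conjugates. At each fixed time, the map $(c_i)\mapsto\sum c_i\zeta_i$ is bounded from $\ell^2$ to $\mathrm{H}^1$, since the supports are disjoint. Moreover,
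\begin{equation*}
\int_0^\infty|k|e^{-t|k|}\d t=1,\qquad\sum_{m\geq0}|k|e^{-m|k|}\leq1+|k| .
\end{equation*}
Schur's test in time, at fixed $k$, now shows that $J:\ell^2\to\mathrm{L}^2$ and $Q:\ell^2\to\ell^2$ are bounded uniformly in $L$, $T$ and $\phi$.

We substitute $X=x+\sum\epsilon_ij_i$. The marginal law of $x$ under $\mu_T$ is proportional to $\exp(\frac12\<x,\cC x\>-\sum\int W)\PP_0^{\otimes\Lambda}$. So the matrix element, divided by $\<\psi_0,e^{-2T\tH}\psi_0\>$, is the $\mu_T$-expectation of
\begin{equation*}
\exp\Big(\sum_i\epsilon_i\ell_i(x)+\tfrac12\sum_{i,i'}\epsilon_i\epsilon_{i'}Q'_{ii'}-\sum_{i,\xi}\int\big(W(x_\xi+\epsilon_ij_{i,\xi})-W(x_\xi)\big)\d t\Big).
\end{equation*}
The $\ell_i$ are complex valued linear forms with $\sum|\ell_i(x)|^2\lesssim\|x\|_*^2$, and $Q'$ is a complex symmetric matrix with $\|Q'\|\lesssim1$. By Takagi's factorization, $Q'=SS^{\mathsf T}$ with $\|S\|^2=\|Q'\|$. The factor containing $Q'$ is therefore $\E\exp\sum\epsilon_i(S\mathsf{g})_i$, where $\mathsf{g}$ is an independent real standard Gaussian vector. Set
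\begin{gather*}
Y_i^\pm:=\pm\ell_i(x)\pm(S\mathsf{g})_i-\sum_\xi\int\big(W(x_\xi\pm j_{i,\xi})-W(x_\xi)\big)\d t,\\
\mathsf{A}_i:=\tfrac12\big(c_{\xi_i}e^{Y_i^+}+\bar c_{\xi_i}e^{Y_i^-}\big).
\end{gather*}
Summing over the $\epsilon_i$, we arrive at
\begin{equation}\label{transfer}
\<\phi,\cT^{2T}\phi\>=\<\psi_0,e^{-2T(\tH-E_\gs)}\psi_0\>\ \E\Big(e^{Y_0}\prod_i(1+\lambda\mathsf{A}_i)\Big),
\end{equation}
where $\E$ refers to $\mu_T$ and $\mathsf{g}$, and $Y_0$ collects the two end insertions.

\emph{Step 2. Estimate of \eqref{transfer}.} The map $(x,\mathsf{g})\mapsto(Y_i^\pm)_i\in\ell^2$ is uniformly Lipschitz, and $|\E Y_i^\pm|\lesssim1$ because $\mu_T$ is even. Inequality \eqref{conc} holds for functions of $(x,\mathsf{g})$ as well. With $r_i:=|Y_i^+|+|Y_i^-|$, it gives $\E r_i\lesssim1$ and then, for any set $\mathcal{I}$ of indices (the end ones included),
\begin{equation}\label{tails}
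\E\exp\Big(4\sum_{i\in\mathcal{I}}r_i\Big)\leq\mathrm{C}^{|\mathcal{I}|}.
\end{equation}

For $R\geq1$, let $G_i:=\min(1,(R+1-r_i)_+)\operatorname{Re}\mathsf{A}_i$. This is a bounded Lipschitz function of $Y_i^\pm$. Since $|\mathsf{A}_i|\leq e^{r_i}$, \eqref{tails} implies $|\E G_i-\operatorname{Re}\E\mathsf{A}_i|\lesssim e^{-R}$. Using $|1+s|\leq\exp(\operatorname{Re}s+\frac12|s|^2)$, we find, for $\lambda$ small depending on $R$,
\begin{equation*}
|1+\lambda\mathsf{A}_i|\leq e^{\lambda G_i+\mathrm{C}_R\lambda^2}\big(1+2\lambda e^{2r_i-R}\big).
\end{equation*}
We insert this into \eqref{transfer} and apply the Cauchy--Schwarz inequality. By \eqref{conc},
\begin{equation*}
\E e^{2\lambda\sum G_i}\leq\exp\Big(2\lambda\sum\E G_i+\mathrm{C}_R\lambda^2L^3T\Big).
\end{equation*}
Expanding the product and using \eqref{tails},
\begin{equation*}
\E\Big(e^{2|Y_0|}\prod_i\big(1+8\lambda e^{4r_i-R}\big)\Big)\lesssim\exp\big(\mathrm{C}\lambda e^{-R}L^3T\big).
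\end{equation*}
Finally, $\E\mathsf{A}_i$ is the normalized matrix element with the single insertion $A_{\xi_i}$. It is uniformly bounded and, by Lemma \ref{lB2}, it tends to $\<A_{\xi_i}\>_{\psi_\gs}$ as $T-|t_i|\to\infty$. We conclude that
\begin{equation*}
\log\|\cT\|\leq\lambda\sum_\xi\<A_\xi\>_{\psi_\gs}+\big(\mathrm{C}\lambda e^{-R}+\mathrm{C}_R\lambda^2\big)L^3 .
\end{equation*}
With $\lambda=\delta$, \eqref{log} gives $\sum(\<A_\xi\>_\psi-\<A_\xi\>_{\psi_\gs})\leq(\mathrm{C}e^{-R}+\mathrm{C}_R\delta)L^3$. We let $\delta\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p51}]
We expand the dynamics in Weyl operators around the harmonic one, as is done for oscillator lattices in \cite{NRSS}. Let $\mathsf{W}:=\sum_\xi W(x_\xi)$. The quadratic Hamiltonian $\tH-\mathsf{W}$ maps $\Theta(z)$ to $\Theta(z_t)$, where $z_t$ solves a linear classical equation.

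Let $d(y,y')$ be the infimum, over the curves joining $y$ to $y'$, of their length outside $\bigcup_{\xi\in\Z^3}\mathcal{B}_\xi$. The balls are uniformly separated, so $|y-y'|\lesssim1+d(y,y')$. The equation for $z_t$ consists of the free Maxwell and oscillator equations and of a bounded coupling which acts inside each ball. Its Dyson series shows that $\supp z_t$ lies within $d$-distance $|t|$ of $\supp z$.

Let $\mathfrak{a}_t$ denote the Heisenberg evolution under $\tH$. Duhamel's formula gives
\begin{gather*}
\mathfrak{a}_t\Theta(z)=\Theta(z_t)+\int_0^t\mathfrak{a}_s\big(\ii[\mathsf{W},\Theta(z_{t-s})]\big)\d s,\\
\mathfrak{a}_t\cW(z)=\cW(z_t)+\int_0^t\mathfrak{a}_s\big(\ii[\mathsf{W},\cW(z_{t-s})]\big)\d s .
\end{gather*}
Only the atoms whose balls meet $\supp z_{t-s}$ contribute to these commutators. By \eqref{V}, each commutator is an integral of Weyl operators, whose supports lie at $d$-distance zero from $\supp z_{t-s}$. When we iterate, all supports therefore stay within $d$-distance $|t|$ of $\supp z$, and a bounded number of atoms is involved. So $\mathfrak{a}_t\Theta(z)-\Theta(z_t)$ is a norm convergent series of integrals of Weyl operators, the $m$-th term having total mass at most $\mathrm{C}^m/m!$. Commuting it with a further $\Theta(z')$ multiplies the integrand by a number of size $\lesssim|\kappa_1|+\dots+|\kappa_m|$. By \eqref{V}, the total mass remains finite.

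Now $F=\sum_{\xi,j}g_j(\xi/L)\Theta(z_j^\xi)$ for three fixed elements $z_j$. For $L$ large, all atoms involved in the expansion belong to $\Lambda$, so the expansion is covariant under translations and independent of $L$. Hence
\begin{equation*}
\cK(t)=\sum_{j,j'}\sum_{|\xi'|\leq\mathrm{C}}\int\sum_\xi g_j\Big(\frac\xi L\Big)g_{j'}\Big(\frac{\xi+\xi'}L\Big)\cW(z^\xi)\ m_{t,j,j',\xi'}(\d z),
\end{equation*}
where the complex measures $m_{t,j,j',\xi'}$ do not depend on $L$ and have bounded mass for $|t|\leq t_0$. This gives the norm bound. The second statement follows from Lemma \ref{l52} and dominated convergence.
\end{proof}

\appendix

\section{Estimates for a single atom}\label{sA}

The two results below are of a standard type. What matters for us is their uniformity.

\begin{lemma}\label{lA1}
Let $\PP$ be the law of $x(t)=\int_{-\infty}^t\exp(-\int_s^t\varkappa)\,\d\mathsf{B}_s$, where $\mathsf{B}$ is a Brownian motion in $\R^3$ and $0<\varkappa_0\leq\varkappa(t)\leq\varkappa_1$. Let $U_m$, $m\in\Z$, be functions of $x|_{[m,m+1]}$, bounded by $K$ and $K$-Lipschitz for the supremum norm, finitely many of which are non-zero. Let $|f_i(x)|\leq1+|x|$. Under $\PP'\propto e^{\sum U_m}\PP$, the joint cumulants of order $2$ and $3$ of the variables $f_i(x(t_i))$ are bounded by $\mathrm{C}\exp(-c\max|t_i-t_j|)$, where $\mathrm{C},c>0$ depend only on $\varkappa_0,\varkappa_1,K$.
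\end{lemma}

\begin{proof}
Let $h_m(y):=\PP(\exp\sum_{m'\geq m}U_{m'}\,|\,x(m)=y)$. Using the same Brownian motion for two starting points, we see that $\log h_m$ is Lipschitz, with constant $K'=K/(1-e^{-\varkappa_0})$. Hence, under $\PP'$ and given the past, the path on $[m,m+1]$ is $x(m)\exp(-\int_m^t\varkappa)+\zeta(t)$, where the density of $\zeta$ relative to its Gaussian law under $\PP$ depends only on $x(m)$ and lies between $\mathrm{C}^{-1}e^{-K'|\zeta(m+1)|}$ and $\mathrm{C}e^{K'|\zeta(m+1)|}$.

It follows that all moments of $x(t)$ are uniformly bounded. Moreover, the kernels of the Markov chain $x(m)$ satisfy, with uniform constants, a Lyapunov inequality for $|y|^4$ and a minorization on every ball. By Harris' theorem in the form of \cite{HM}, each kernel contracts the distance $\int(1+b|y|^4)|\mu-\mu'|(\d y)$ between probability measures, with $b>0$ and a factor less than $1$ which depend only on these constants.

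So the covariance of two products of at most two of the variables, separated by a time gap, is exponentially small in the gap. Each cumulant is a combination, with bounded coefficients, of such covariances across the largest gap.
\end{proof}

\begin{lemma}\label{lA2}
The measures $\bigotimes_{\xi\in\Lambda}\PP_{\one\varphi_\xi,\one}$ satisfy \eqref{conc}, uniformly in $\varphi$, $L$ and $T$.
\end{lemma}

\begin{proof}
We sample the paths on a grid of mesh $1/N$ in $[-T,T]$, and replace time integrals and the $\mathrm{L}^2$ norm by Riemann sums. Let $\mathsf{P}$ be the inverse covariance of the sampled process under $\PP_0$, and $\mu$ the resulting measure for one atom. Let $s_0:=\|W''\|_\infty$.

The measures proportional to $e^{\<f,x\>-s\|x\|^2/2}\mu$, with $f$ arbitrary and $0\leq s\leq s_0$, have covariance at most $K$, for a uniform $K$. This follows from Lemma \ref{lA1}. Indeed, the linear term is removed by a translation. The quadratic term replaces the drift $\nu_1$ by the function $\varkappa$ which equals $\nu_1$ for $t>T$, solves $\varkappa'=\varkappa^2-\nu_1^2$ off the grid, and satisfies $\varkappa(t-)=\varkappa(t+)+s/N$ on the grid. This function is at least $\nu_1$ and is uniformly bounded.

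We now use an argument of Chen and Eldan \cite{CE}. Stochastic localization provides random measures $\mu_s$ of the above form, with $\mu_0=\mu$ and $\d\mu_s(G)=\Cov_{\mu_s}(G,x)\cdot\d\mathsf{B}_s$. For $G>0$, the covariance bound and the entropy inequality give $|\Cov_{\mu_s}(G,x)|^2\leq2K\mu_s(G)\Ent_{\mu_s}(G)$. By It\^o's formula, $\partial_s\E\Ent_{\mu_s}(G)\geq-K\E\Ent_{\mu_s}(G)$. The potential of $\mu_{s_0}$ has Hessian at least $\mathsf{P}$. The Bakry--\'Emery inequality for $\mu_{s_0}$ thus yields
\begin{equation*}
\Ent_\mu(G^2)\leq2e^{Ks_0}\mu\big(\<\nabla G,\mathsf{P}^{-1}\nabla G\>\big).
\end{equation*}
This inequality tensorizes over the atoms. By Sobolev's inequality, the norm defined by $\mathsf{P}$ dominates a fixed multiple of the norm $\|\cdot\|_*$ of the linearly interpolated path. Herbst's argument \cite{BGL} gives \eqref{conc} uniformly in $N$, and we let $N\to\infty$ by dominated convergence.
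\end{proof}

\section{Domains and the ground state}\label{sB}

Up to a bounded term, $H$ is a sum of positive forms, and it is closed on the form domain $\cQ$ of $H_0:=\sum\frac12(p_\xi^2+\nu_1^2x_\xi^2)+H_f$. The operator $\mathcal{U}$ preserves $\cQ$. Since $\frac12\sum|\varphi_\xi|^2\leq\beta H_f+\mathrm{C}|\Lambda|$, the form bound of $\sum x_\xi\cdot\varphi_\xi$ relative to $H_0$ is at most $\beta^{1/2}/\nu_1<1$. In the representation in which $x$ and $E_\perp$ are multiplication operators and $\psi_0=1$, $H_0$ is, up to a constant, an Ornstein--Uhlenbeck generator, and $\tH-H_0$ is a potential. The Feynman--Kac formula (see \cite{LHB}) therefore applies, and $e^{-t\tH}$ preserves positivity. In particular, $E_\gs$ is the bottom of the support of the spectral measure of $\psi_0$. The same holds for $\tH-Y$, which gives \eqref{FK}.

\begin{lemma}\label{lB1}
For $L$ large, the operator $X$ of Section \ref{s2} is essentially self-adjoint on $\cQ$, and $e^{\ii\mu X}$ preserves $\cQ$. For $Y\in\{\tH,F,\overline{F}\}$ and $\psi\in\cQ$, we have $\partial_\mu\<Y\>_{\psi^\mu}=\<\ii[Y,X]\>_{\psi^\mu}$.
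\end{lemma}

\begin{proof}
The symmetric operators $X$ and $\ii[\tH,X]=F-\overline{F}$ are bounded from $\cQ$ to the state space. By the commutator theorem \cite{FL}, $X$ is essentially self-adjoint and $e^{\ii\mu X}$ is bounded on $\cQ$, locally uniformly in $\mu$. For $Y=\tH$, we apply the formula to $H'(1+H'/m)^{-1}$, with $H'=\tH-E_\gs$, and let $m\to\infty$. For $Y=F$ or $\overline{F}$, the vector $\psi^\mu$ is differentiable in norm and $Y\psi^\mu$ is weakly continuous. So the derivative is the form commutator, which is bounded by Proposition \ref{p51}.
\end{proof}

\begin{lemma}\label{lB2}
For each $L$, $e^{-T(\tH-E_\gs)}\psi_0$ converges in $\cQ$, as $T\to\infty$, to a non-zero multiple of a normalized ground state $\psi_\gs$.
\end{lemma}

\begin{proof}
Here the constants may depend on $L$. Let $\phi_T\geq0$ be $e^{-T\tH}\psi_0$, normalized, and let $N_f$ be the photon number. Inserting $e^{-sN_f}$ at time $0$ multiplies the field covariance between negative and positive times by $e^{-s}$. Differentiating at $s=0$, we get
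\begin{equation*}
\<N_f\>_{\phi_T}=\int_{-T}^0\d t\int_0^T\d t'\sum_{\xi,\xi'}\mu_T\big(x_\xi(t)\cdot\cC(t-t',\xi-\xi')x_{\xi'}(t')\big).
\end{equation*}
This is bounded in $T$, since $|\cC(t,\xi)|\lesssim(1+|t|)^{-4}$ and $\mu_T(|x_\xi(t)|^2)\lesssim1$ by Lemma \ref{l32}. The number of oscillator quanta is bounded by the energy, which decreases with $T$. So the total number operator $\mathcal{N}$ has bounded expectation in $\phi_T$.

By Jensen's inequality and the Gaussian logarithmic Sobolev inequality \cite{BGL},
\begin{equation*}
\<\psi_0,\phi_T\>\geq\exp\Big(-\tfrac12\int\phi_T^2\log\phi_T^2\Big)\geq\exp\big(-\<\mathcal{N}\>_{\phi_T}\big).
\end{equation*}
Thus $\<\psi_0,\phi_T\>$ does not tend to $0$, and the spectral measure of $\psi_0$ has an atom at $E_\gs$. The lemma follows from the spectral theorem.
\end{proof}

\end{document}
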